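\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\bar v}
\newcommand{\sg}{\varsigma}
\newcommand{\mm}{\mathsf m}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\title{The complete family of periodic orbits\\ around a regularized fold-fold singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Sotomayor--Teixeira regularization of a versal unfolding of a planar fold-fold singularity, in a neighborhood which does not depend on the regularization parameter. We prove that all its periodic orbits lie on one smooth branch, which starts at the Hopf bifurcation. In the visible-invisible case this proves a conjecture of Kristiansen and Hogan. Generically, the saddle-node bifurcations on the branch correspond one-to-one to the critical points of an explicit function. For a fixed generic Filippov system, their number and their order can be prescribed by choosing a monotone transition function. In particular, the number of limit cycles of Sotomayor--Teixeira regularizations of piecewise linear systems is unbounded.
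\end{abstract}

\section{Introduction}

In this paper we determine the periodic orbits which appear when a planar Filippov system with a fold-fold singularity is unfolded and regularized in the sense of Sotomayor and Teixeira \cite{ST}. We write $Z^\alpha$ for the unfolding, $\varphi$ for the transition function and $Z^\alpha_\e$ for the regularized vector field. Small periodic orbits occur for two of the generic fold-folds: the invisible-invisible one called $II_2$ in \cite{KRG}, and the visible-invisible one called $VI_3$.

Both were studied by Kristiansen and Hogan \cite{KH} and by Bonet-Reves, Larrosa and M-Seara \cite{BLS}. These works find a curve of Hopf bifurcations in the plane $(\alpha,\e)$ and follow the periodic orbits of width $O(\sqrt\e)$ by means of a Melnikov function. They also find periodic orbits of fixed size, close to crossing cycles in the invisible-invisible case and to canard cycles in the visible-invisible case. In the first case the two families are joined in \cite{KH}. In the second case it is conjectured there that they belong to one smooth family of locally unique periodic orbits, and \cite{BLS} leaves this open.

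The bifurcation theorems of \cite[Section 4]{BLS} give the existence of periodic orbits, and the simplest diagrams compatible with the stability of the smallest and of the largest ones. Their uniqueness statements assume that the Melnikov function is concave. That function gives no information on orbits whose width $r$ satisfies $\sqrt\e\ll r\ll1$.

Later work has concentrated on canard cycles of fixed size. Huzak and Kristiansen \cite{HK23} used the slow divergence integral to show that the regularizations of one piecewise quadratic system can have any number of limit cycles. They point out that their theorem does not cover the cycles born at the fold-fold point, and that their construction fails for piecewise linear systems. For the latter, compact families of canard cycles have cyclicity at most two unless the integral vanishes identically \cite{HK24,HKPS}; see also \cite{HHPY}. Arbitrarily many limit cycles have been obtained from piecewise linear systems by using nonlinear regularizations \cite{DHP} or non-monotone transition functions \cite{HP}. Whether there is a bound for the Sotomayor--Teixeira regularization itself is stated as an open problem in \cite{HP,HKPS}.

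We now describe our results. Theorem \ref{thm:branch} says that all the periodic orbits in a fixed neighborhood of the fold-fold lie on one smooth graph $\alpha=A_\e(s)$, where $s$ measures the size of the orbit. The graph starts at the Hopf bifurcation and reaches a size independent of $\e$. No condition on the Lyapunov coefficient, the Melnikov function or the slow divergence integral is needed. This proves the conjecture of \cite{KH}, and shows in addition that there are no other periodic orbits.

Theorem \ref{thm:diagram} gives the bifurcation diagram. If an explicit constant $K$ is not zero, the branch has no folds outside the range $r=O(\sqrt\e)$. Generically its folds correspond one-to-one to the critical points of a function $\delta_0$, which is a quotient of two area integrals.

Theorem \ref{thm:realize} tells which diagrams occur. For a fixed generic Filippov system, a suitable $\varphi$ produces any number of saddle-node curves, and places them and the Hopf curve in any order that the folds of a graph allow. In the invisible-invisible case this classifies the generic diagrams. In both cases the maximal number of periodic orbits can be made equal to any $N\ge1$. The theorem applies to piecewise linear systems, so the bound asked for in \cite{HP,HKPS} does not exist.

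For smooth slow-fast Hopf points, the passage from small cycles to canard cycles was analyzed with blow-up methods by Krupa and Szmolyan \cite{KS} and by Dumortier and Roussarie \cite{DR}. Our approach is different, although the exponential weight in Section \ref{sec:VI} is the analogue of the integrating factor of their rescaled systems. We take a periodic orbit as given and estimate its parameter, its multiplier and the derivative of its return map with respect to $\alpha$. Existence then follows by continuation.

The paper is organized as follows. Section \ref{sec:setting} introduces the regularized system and the quantities which govern it. Section \ref{sec:diagram} states the three theorems, studies the orbits with $r\gg\sqrt\e$ in each case, and proves the first two theorems. Section \ref{sec:melnikov} treats the orbits with $r=O(\sqrt\e)$ and the function $\delta_0$, and proves the third. Two technical lemmas are proved in the Appendix.

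\section{The regularization near a fold-fold singularity}\label{sec:setting}

Let $Z^\alpha=(X^\alpha,Y^\alpha)$ be the Filippov system equal to $X^\alpha$ for $y>0$ and to $Y^\alpha$ for $y<0$, both $\mathcal C^\infty$ in $(x,y,\alpha)$. We write $Z=(X,Y)$ for $Z^0$. Superscripts $1,2$ denote components, and subscripts which are variables denote partial derivatives. The origin $\0$ is a fold-fold of $Z$, that is, $X^2(\0)=Y^2(\0)=0$ and $X^1X^2_xY^1Y^2_x(\0)\neq0$.

\begin{defi}
A \emph{transition function} of class $\mathcal C^k$, $1\le k\le\infty$, is a nondecreasing $\varphi\in\mathcal C^k(\R)$ such that $\varphi(v)\to\pm1$ and $v\varphi'(v)\to0$ as $v\to\pm\infty$, and which is $\mathcal C^\infty$ with $\varphi'>0$ on the interval where $|\varphi|<1$. It is of \emph{Sotomayor--Teixeira type} if this interval is $(-1,1)$.
\end{defi}

The definition also admits $\tanh$ and $\frac2\pi\arctan$. With $\lambda=(1+\varphi)/2$, the regularization is
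\[
Z^\alpha_\e(x,y)=F(x,y,y/\e;\alpha),\qquad F(x,y,v;\alpha)=\lambda(v)X^\alpha(x,y)+(1-\lambda(v))Y^\alpha(x,y).
\]

Put $D=(Y^1X^2_x-X^1Y^2_x)(\0)$. If $X^1Y^1(\0)>0$, then $Z^\alpha_\e$ has no critical point near $\0$. If $X^1Y^1(\0)<0$, then $D\ne0$ at a generic fold-fold, and for $D<0$ the only critical point is a saddle \cite[Section 3.1]{BLS}. In these cases there are no small periodic orbits. After reflections in the axes, the remaining case is
\begin{equation}\label{eq:hyp}
X^1(\0)>0>Y^1(\0),\qquad Y^2_x(\0)<0,\qquad D>0 .
\end{equation}
The fold-fold is invisible-invisible (case II) if $X^2_x(\0)<0$, and visible-invisible (case VI) if $X^2_x(\0)>0$. The function
\[
\Theta(x,y;\alpha)=X^2_x(\0)\,Y^{\alpha2}(x,y)-Y^2_x(\0)\,X^{\alpha2}(x,y)
\]
vanishes at $(\0;0)$, and so does $\Theta_x$. The versality condition of \cite{BLS} reads $\Theta_\alpha(\0;0)\ne0$. Throughout the paper we assume \eqref{eq:hyp} and, after multiplying $\alpha$ by a constant, that $\Theta_\alpha(\0;0)=1$.

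\subsection{The intrinsic quantities}

Define
\[
\theta_1=-\Theta_y(\0;0),\qquad \theta_2=-\tfrac12\Theta_{xx}(\0;0),\qquad \tau=(Y^1\Div X-X^1\Div Y)(\0).
\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
F^1&=p(v)+p_1(v)x+O(x^2+|y|+|\alpha|),\\
F^2&=-q(v)x+q_0(v)\alpha+q_1(v)y+q_2(v)x^2+O(\mathcal E),\\
\Theta&=\alpha-\theta_1y-\theta_2x^2+O(\mathcal E),
\end{aligned}
\end{equation}
where $\mathcal E=(|x|+|y|+|\alpha|)(x^2+|y|+|\alpha|)$. All coefficients and remainders are affine functions of $\lambda(v)$. Any such function $f$ satisfies
\[
Df=\big(X^1(\0)f(-\infty)-Y^1(\0)f(+\infty)\big)q+\big(X^2_x(\0)f(-\infty)-Y^2_x(\0)f(+\infty)\big)p,
\]
as one checks on the basis $p,q$. Hence there are constants $c_i$ such that
\begin{equation}\label{eq:basis}
Dq_0=c_0q+p,\qquad Dq_2=c_2q-\theta_2p,\qquad Dq_1=c_1q-\theta_1p,\qquad D(p_1+q_1)=-\tau q+c_3p.
\end{equation}

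The function $p$ is nondecreasing and has one zero $v^*$, at which $q>0$. In case II, $q$ lies between two positive constants. In case VI, $q$ has one zero $\bv>v^*$. On the interval where $q>0$ we put
\[
w=\frac pq,\qquad V(v)=\int_{v^*}^vw,\qquad H(u,v)=\frac{u^2}2+V(v).
\]
Then $w'=D\lambda'/q^2\ge0$, and $V\to+\infty$ at both ends of the interval. Let $w_-=w(-\infty)<0$ and, in case II, $w_+=w(+\infty)>0$. These two numbers do not depend on $\varphi$. In case VI let $\omega=q/p$ near $\bv$, and $\kappa=-\omega'(\bv)>0$.

The bifurcation diagram is governed by the function
\begin{equation}\label{eq:delta0}
\delta_0(h)=\frac{\iint_{H\le h}\big[\tau+(\theta_1v+\theta_2u^2)\,w'(v)\big]\,du\,dv}{\iint_{H\le h}w'(v)\,du\,dv},\qquad h>0,
\end{equation}
and by the constant
\begin{equation}\label{eq:K}
K=\theta_2-\frac{\tau}{w_+w_-}\quad\text{(case II)},\qquad
K=\frac\tau{w_-}+\theta_1+\theta_2\Big(w_-+\frac{\omega''(\bv)}{\kappa^2}\Big)\quad\text{(case VI)}.
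\end{equation}
Taking $\pm\sqrt{2V}$ as a coordinate turns the domains in \eqref{eq:delta0} into discs. So $\delta_0$ is $\mathcal C^{k-1}$, and it extends as a $\mathcal C^\infty$ function to $h=0$. The slopes of the Hopf and canard curves of \cite{KH,BLS} are
\[
\delta_{\mathcal H}=\delta_0(0)=\theta_1v^*+\tau/w'(v^*),\qquad \delta_{\mathcal C}=\theta_1\bv+\theta_2/\kappa .
\]

\begin{rem}
In \cite{BLS} the stability of the orbits of fixed size is decided by coefficients called $\mu_Z$ (case II) and $B$ (case VI). Substituting \eqref{eq:basis} in their definitions gives $\mu_Z=2(w_+-w_-)K/(3D)$ and $B=-2\varphi'(\bv)K/D$. In particular, $K\neq0$ in case II is one of the conditions which define a generic fold-fold.
\end{rem}

\subsection{The critical point and the return map}

We use the variables
\[
\gamma=\sqrt\e,\qquad u=x/\gamma,\qquad v=y/\e,\qquad\delta=\alpha/\e,
\]
and from now on $t$ is the original time divided by $\gamma$. The system becomes
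\begin{equation}\label{eq:scaled}
\hat Z:\qquad u'=F^1(\gamma u,\gamma^2v,v;\gamma^2\delta),\qquad v'=\gamma^{-1}F^2(\gamma u,\gamma^2v,v;\gamma^2\delta).
\end{equation}
We work in $U_\rho=\{|x|,|y|<\rho\}$ with $|\alpha|<\rho$, $0<\e<\rho^2$ and $\rho$ small. In estimates, $c$ and $C$ are positive constants independent of $\rho,\alpha,\e$ and of the orbit.

Fix a small closed interval $J$ centered at $v^*$. For $v\notin J$, $F^1$ has the sign of $v-v^*$ and $|F^1|\ge c$. For $v\in J$, the function $F^1(x,\e v,v;\alpha)$ has positive derivative in $v$. So the nullcline $F^1=0$ is a graph $v=v^*+O(|x|+|\alpha|+\e)$. Along it, the derivative of $F^2$ in $x$ is close to $-q(v^*)<0$. Hence there is exactly one critical point $P=(x_P,\e v_P)$. The functions $x_P,v_P$ are smooth in $(\alpha,\e)$ up to $\e=0$, and $x_P=O(|\alpha|+\e)$.

A periodic orbit $\Gamma\subset U_\rho$ surrounds $P$. The two halves of the nullcline are transversal to the flow, so $\Gamma$ meets each of them once. These two points divide $\Gamma$ into an \emph{upper arc} and a \emph{lower arc}, both graphs over the same interval of the $x$-axis. We write $\Omega$ for the region between them. Likewise, $\Gamma$ meets the transversal $S=\{P-(0,s):s>0\}$ once. We call the corresponding $s$ the \emph{depth} of $\Gamma$, and we put
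\[
r=\max_\Gamma|x|,\qquad R=r/\gamma,\qquad I=\int_0^T\Div\hat Z\,dt,
\]
where $T$ is the period and $\Gamma$ starts on $S$. Let $\Pi(s,\alpha)$ be the return map of $S$ near $\Gamma$.

\begin{lemma}\label{lem:return}
At a periodic orbit, $\Pi_s=e^I$ and
\begin{equation}\label{eq:Pialpha}
\Pi_\alpha=\frac{\gamma}{|F^1|_{t=0}}\int_0^T\exp\Big(\int_t^T\Div\hat Z\Big)\,W\,dt,\qquad W=\frac{p(v)^2}D+O(|x|+|y|+|\alpha|+\e).
\end{equation}
\end{lemma}

\begin{proof}
In coordinates centered at $P$ the section is fixed, and the derivative of the vector field with respect to $\alpha$ is $\tilde Z=\partial_\alpha Z^\alpha_\e+dZ^\alpha_\e(\partial_\alpha P)$. The classical formulas for the derivatives of a planar return map give the result with $W=F^1\tilde Z^2-F^2\tilde Z^1$. The second component of $\partial_\alpha P$ is $O(\e)$, so $\tilde Z^1$ is bounded. Up to the stated error, $F^2$ and $F^2_v$ vanish and $\partial_\alpha x_P=q_0(v^*)/q(v^*)=c_0/D$. Therefore, up to the same error, $\tilde Z^2=q_0-c_0q/D=p/D$.
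\end{proof}

\section{The bifurcation diagram of the regularized vector field}\label{sec:diagram}

We write $h(\sigma)=V(v^*-\sigma)$ for $\sigma\ge0$.

\begin{theo}[The branch of periodic orbits]\label{thm:branch}
Let $\varphi$ be a transition function of class $\mathcal C^k$. There are a neighborhood $U$ of $\0$ and $\alpha_0,\e_0,s_0>0$ with the following property. For $0<\e<\e_0$ and $0<s\le s_0$, there is exactly one $\alpha=A_\e(s)\in(-\alpha_0,\alpha_0)$ for which $Z^\alpha_\e$ has a periodic orbit of depth $s$ in $U$. Moreover:
\begin{enumerate}[(a)]
\item $A_\e$ is $\mathcal C^k$ on $[0,s_0]$, and $A_\e(0)$ is the Hopf value. The orbit is hyperbolic and attracting if $A_\e'(s)>0$, and hyperbolic and repelling if $A'_\e(s)<0$.
\item As $\e\to0$, $A_\e(\e\sigma)/\e\to\delta_0(h(\sigma))$ in $\mathcal C^{k-1}$ on compact subsets of $[0,\infty)$.
\item In case II, $A_\e(s)/s\to\frac23|w_-|K$ as $s\to0$ and $s/\e\to\infty$.
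\item In case VI, there are $c,L>0$ such that $|A'_\e(s)|\le e^{-cs/\e}$ for $L\e\le s\le s_0$. Furthermore $\delta_0(+\infty)=\delta_{\mathcal C}$, and
\[
\lim_{\e\to0}\ \sup_{0\le s\le s_0}\big|A_\e(s)/\e-\delta_0(h(s/\e))\big|=0 .
\]
\end{enumerate}
\end{theo}

We call these orbits the \emph{local cycles}. For small $\e$ they include every periodic orbit in the fixed neighborhood $U\cap\{|y|<s_0/2\}$. In case VI they therefore include both the orbits born at the Hopf bifurcation and the orbits which tend to canard cycles of $Z$ in this neighborhood. That these lie on one smooth family is the conjecture of \cite{KH}.

\begin{defi}
For $k\ge3$, the pair $(Z,\varphi)$ is \emph{nondegenerate} if $K\ne0$, $\delta_0'(0)\ne0$ and all the zeros of $\delta_0'$ are simple.
\end{defi}

Proposition \ref{prop:generic} shows that, for each $\varphi$, this is a generic condition on $Z$.

\begin{theo}[The bifurcation diagram]\label{thm:diagram}
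Suppose that $K\ne0$, and take $s_0,\e_0$ small enough.
\begin{enumerate}[(a)]
\item There is $L$ such that $KA'_\e>0$ on $[L\e,s_0]$. If $k\ge2$, then also $K\delta_0'>0$ on $[h(L),\infty)$.
\item If $(Z,\varphi)$ is nondegenerate, then $\delta_0$ has finitely many critical points $h_1<\dots<h_n$, and $A_\e$ has exactly $n$ critical points in $(0,s_0]$. They give nondegenerate saddle-node bifurcations of periodic orbits on curves
\[
\mathcal S_i=\{\alpha=\delta_0(h_i)\e+O(\e^2)\},\qquad i=1,\dots,n.
\]
The Hopf bifurcation on $\mathcal H=\{\alpha=\delta_{\mathcal H}\e+O(\e^2)\}$ is nondegenerate, and it is supercritical if and only if $\delta_0'(0)>0$. All other local cycles are hyperbolic, and at most $n+1$ local cycles coexist.
\end{enumerate}
\end{theo}

Note that $n$ is even if and only if $K\delta_0'(0)>0$. So the two signs used in \cite{BLS} determine the parity of $n$. The next theorem shows that they do not bound it.

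In case VI with $\theta_2\ne0$, put $\sg=\sgn\theta_2$. In all other cases $K$ does not depend on $\varphi$, and we put $\sg=\sgn K$.

\begin{theo}[Realization of diagrams]\label{thm:realize}
Fix $Z^\alpha$ with $\tau\neq0$ and $\sg\ne0$. Let $n\ge0$, and let $e_0,\dots,e_n$ be distinct real numbers such that the sequence $e_0,\dots,e_n,\sg\infty$ goes alternately up and down, starting in either direction. Then there is a $\mathcal C^\infty$ transition function $\varphi$ of Sotomayor--Teixeira type such that $(Z,\varphi)$ is nondegenerate, $\delta_0$ has exactly $n$ critical points, and
\[
\delta_0(0),\ \delta_0(h_1),\ \dots,\ \delta_0(h_n),\ \delta_0(+\infty)
\]
are ordered in the same way as $e_0,\dots,e_n,\sg\infty$.
\end{theo}

\begin{rem}
In case II, Theorem \ref{thm:branch} gives $\delta_0(+\infty)=\sg\infty$. So Theorem \ref{thm:realize} realizes every order of distinct slopes that Theorem \ref{thm:diagram} permits. The hypothesis $\tau\ne0$ cannot be dropped: if $\tau=\theta_1=0$, then $\delta_0(0)$ is a global extremum of $\delta_0$ for every $\varphi$. In case VI the theorem places $\delta_{\mathcal C}$ beyond the other slopes. When $\theta_1=\theta_2=0$ this is forced, because $\delta_0/\tau>0=\delta_{\mathcal C}$. We do not determine the other positions of $\delta_{\mathcal C}$ available for a given $Z$, and we do not count the folds of the branch when $K=0$.
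\end{rem}

\subsection{A priori bounds}

Let $d=\lambda\Div X^\alpha+(1-\lambda)\Div Y^\alpha$. Since $F^2$ and $q$ are affine in $\lambda$, we have $qF^2_v-q'F^2=\lambda'\Theta$. Hence, where $q>0$,
\begin{equation}\label{eq:dulac}
\frac D\gamma\Div\frac{\hat Z}q=w'\,\frac\Theta\e+\frac{Dd}q,\qquad
\frac{Dd}{q}=-\tau+c_3w+\frac{O(|x|+|y|+|\alpha|)}q .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $\rho$ is small, every periodic orbit in $U_\rho$ satisfies $|\alpha|+\max_\Gamma|y|\le C(r^2+\e)$.
\end{lemma}

\begin{proof}
Let $b=\e+\max_\Gamma|y|$. For $v\notin J$ the two arcs satisfy $|dy/dx|\le C(r+|\alpha|+b)$. So $b\le C\e+Cr(r+|\alpha|+b)$, which gives $b\le C(\e+r^2+r|\alpha|)$. It remains to bound $\alpha$.

If the bound fails, there is a sequence of periodic orbits with $r,\alpha,\e\to0$ and $r^2+\e=o(|\alpha|)$. Then $b=o(|\alpha|)$, so $\Theta=\alpha(1+o(1))$ on $\overline\Omega$. In case VI we have $F^2=\Theta/(X^2_x-Y^2_x)(\0)$ on the line $v=\bv$. Thus $\Gamma$ could cross this line in one direction only, and so it lies below it. In both cases $q>0$ on $\overline\Omega$, and Green's formula gives
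\begin{equation}\label{eq:green}
\iint_\Omega\Big(w'\Theta+\e\frac{Dd}q\Big)\,du\,dv=0 .
\end{equation}

Let $E$ be a vertical section of $\Omega$. It is an interval of length at most $2b/\e$ which contains a point $v^*+o(1)$. We claim that
\[
\e\int_E\frac{dv}q\le Cb\int_Ew'\,dv .
\]
Let $J'=J$ in case II and $J'=[\min J,\bv)$ in case VI. On $J'$ we have $1/q\le Cw'$, which takes care of $E\cap J'$. Outside $J'$ the function $1/q$ is bounded, and if $E\not\subset J'$ then $\int_Ew'\ge c$. This proves the claim. As $b=o(|\alpha|)$, the first term of \eqref{eq:green} dominates the second, a contradiction.
\end{proof}

A \emph{large sequence} is a sequence of periodic orbits in $U_\rho$ with $r\to0$ and $R\to\infty$. Until the end of Section \ref{sec:VI}, limits refer to such a sequence. By Lemma \ref{lem:apriori}, $\delta=O(R^2)$, and on $\overline\Omega$
\begin{equation}\label{eq:rough}
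|u|\le R,\qquad |v|\le CR^2,\qquad u'=p(v)+O(r),\qquad v'=-q(v)u+O(rR).
\end{equation}
The following lemma is proved in Section \ref{app:shape}.

\begin{lemma}\label{lem:shape}
Along a large sequence, $T=O(R)$ and the extreme values of $u$ are $\pm R(1+o(1))$. The orbit spends a time $O(1/R)$ in $v\in J$. Moreover:
\begin{enumerate}[(a)]
\item On the lower arc, and in case II also on the upper arc, $H=\frac12R^2+o(R^2)$.
\item In case VI, fix a small $\eta>0$. Eventually the upper arc lies in $|v-\bv|\le2\eta$, except for two end pieces which lie in $v<\bv$ and take a time $O(1/R)$.
\end{enumerate}
\end{lemma}

By (a), the lower arc and, in case II, the upper arc satisfy respectively
\begin{equation}\label{eq:parabola}
w_-v=\tfrac12(R^2-u^2)+o(R^2),\qquad w_+v=\tfrac12(R^2-u^2)+o(R^2).
\end{equation}
In particular
\begin{equation}\label{eq:depth}
r^2=2|w_-|\,s\,(1+o(1)).
\end{equation}
On these arcs $|v|\to\infty$ uniformly for $|u|\le(1-\eta)R$, and the rest of the arc takes a time $O(\eta R)$. So, when we compute the leading term of an integral along them, a bounded function of $v$ may be replaced by its limit at infinity.

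\subsection{The invisible-invisible case}

\begin{prop}\label{prop:II}
In case II, along a large sequence, $\Pi_\alpha>0$ eventually, and
\[
\alpha=\Big(\frac K3+o(1)\Big)r^2,\qquad I=-\Big(\frac{4(w_+-w_-)}{3D}K+o(1)\Big)r .
\]
\end{prop}

\begin{proof}
We first evaluate \eqref{eq:green}. The measure $w'dv$ has mass $w_+-w_-$. On $\Omega$ we have $\Theta/\e=O(R^2)$. For fixed $v$ we have $\Theta/\e=\delta-\theta_2u^2+o(R^2)$, and the horizontal section of $\Omega$ differs from $(-R,R)$ by a set of measure $o(R)$. By \eqref{eq:parabola}, the parts of $\Omega$ above and below $v^*$ have areas $\frac23R^3/|w_\pm|+o(R^3)$, and $\iint_\Omega w=o(R^3)$. So \eqref{eq:dulac} and dominated convergence give
\[
(w_+-w_-)\Big(2R\delta-\frac23\theta_2R^3\Big)-\frac23\tau R^3\Big(\frac1{w_+}-\frac1{w_-}\Big)=o(R^3).
\]
That is, $\delta=(K/3+o(1))R^2$.

Along the orbit, \eqref{eq:dulac} gives
\[
\Div\hat Z=\frac{d}{dt}\log q+\gamma\Delta,\qquad \Delta=\frac{qw'}D\,\frac\Theta\e+d .
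\]
Where $|u|\le R/2$ we have $|v|\ge cR^2$, so $w'=o(R^{-2})$ and the first term of $\Delta$ is $o(1)$. On each of the two pieces where $|u|\ge R/2$, the variable $v$ is monotone and $q\,dt=(1+o(1))|dv|/|u|$. For fixed $v$ we have $|u|/R\to1$. Using dominated convergence for the first term, and $dt=(1+o(1))du/p$ outside $J$ for the second, we obtain
\[
D\int_0^T\Delta\,dt=2(w_+-w_-)\frac{\delta-\theta_2R^2}R-2\tau R\Big(\frac1{w_+}-\frac1{w_-}\Big)+o(R)
=-\frac43(w_+-w_-)KR+o(R).
\]
This is the formula for $I$. The same estimates give $\gamma\int_0^T|\Delta|\,dt=O(r)$. So the exponential in \eqref{eq:Pialpha} lies between two positive constants. Since $\int_0^Tp^2dt\ge cR$ and the error in $W$ contributes $O(rR)$, we get $\Pi_\alpha>0$.
\end{proof}

\subsection{The visible-invisible case}\label{sec:VI}

\begin{prop}\label{prop:VI}
In case VI, along a large sequence,
\[
\delta\to\delta_{\mathcal C},\qquad I=-\Big(\frac{2\kappa}{3D}K+o(1)\Big)\frac{r^3}\e,\qquad
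\Pi_\alpha=\gamma\exp\Big(\Big(\frac\kappa2+o(1)\Big)R^2\Big).
\]
\end{prop}

The quotient $r^3/\e=\gamma R^3$ may tend to zero or to infinity here.

\begin{proof}
The factor $1/q$ is singular on the line $v=\bv$, which the orbit follows, so we use another weight. For $v<\bv$ put $\chi=\kappa V+\log q$. Then $\chi'=(\kappa p+q')/q$. By the choice of $\kappa$, the function $\chi$ extends smoothly across $\bv$. Let
\[
\Phi=\tfrac12\kappa u^2+\chi(v),\qquad N=1+u^2+|v| .
\]
We have $\chi'\to\kappa w_-<0$ as $v\to-\infty$. So, by Lemma \ref{lem:shape}(b), $\chi'$ is bounded on $\overline\Omega$ and $\Phi\ge cN-C$ there.

Write $\hat Z=(p,-qu)+\gamma(f,g)$. The divergence of $(p,-qu)$ and the derivative of $\Phi$ along this field are both equal to $-q'u$. Therefore
\begin{equation}\label{eq:Delta}
\Div\hat Z=\frac{d\Phi}{dt}+\gamma\Delta,\qquad\Delta=f_u+g_v-\kappa uf-\chi'g .
\end{equation}
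Let $g_0=q_0\delta+q_1v+q_2u^2$. From \eqref{eq:taylor} and the corresponding expansions of $F^1_x$, $F^2_y$ and $F^2_v$ we get, on $\overline\Omega$,
\begin{equation}\label{eq:Delta0}
\Delta=e^{\Phi}\Div\big(e^{-\Phi}(p_1u,\,g_0)\big)+O\big(r(N+|\delta|)\big).
\end{equation}

\emph{The parameter.} Green's formula for $e^{-\Phi}\hat Z$ gives $\iint_\Omega e^{-\Phi}\Delta=0$. By Lemma \ref{lem:shape}, the indicator function of $\Omega$ tends almost everywhere to that of $\{v<\bv\}$. We insert \eqref{eq:Delta0}, apply dominated convergence to the coefficient of $\delta$ and to the remaining terms, and integrate the divergence over this half-plane. The result is
\[
\int_\R e^{-\kappa u^2/2}g_0(u,\bv)\,du=o(1+|\delta|).
\]
By \eqref{eq:basis}, $Dg_0(u,\bv)=p(\bv)(\delta-\theta_1\bv-\theta_2u^2)$. Hence $\delta\to\delta_{\mathcal C}$. In particular $|\Delta|\le CN$.

\emph{The multiplier.} By \eqref{eq:Delta}, $I=\gamma\int_0^T\Delta\,dt$. By \eqref{eq:Delta0},
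\[
\Delta=(q_2'-\chi'q_2-\kappa p_1)u^2-\chi'q_1v+o(R^2).
\]
On the upper arc we may evaluate the coefficients at $\bv$ and put $dt=du/p(\bv)$. We have $q'-\chi'q=-\kappa p$, and $p'/p-\chi'=-(\omega'+\kappa)/\omega$ takes the value $\omega''(\bv)/\kappa$ at $\bv$. By \eqref{eq:basis}, the upper arc contributes
\[
-\frac{2\kappa R^3}{3D}\Big(c_2+c_3+\theta_1+\theta_2\frac{\omega''(\bv)}{\kappa^2}\Big)+o(R^3)
\]
to $\int\Delta\,dt$. On the lower arc we may evaluate the coefficients at $-\infty$, where $q_2'=0$ and $\chi'=\kappa w_-$. By \eqref{eq:parabola} it contributes, up to $o(R^3)$,
\[
\kappa\int_{-R}^R\Big[\Big(\frac{q_2}q+\frac{p_1}p\Big)u^2+\frac{q_1}p\,\frac{R^2-u^2}2\Big]du
=\frac{2\kappa R^3}{3D}\Big(c_2-\theta_2w_--\frac\tau{w_-}+c_3\Big).
\]
The sum is $-2\kappa KR^3/(3D)+o(R^3)$.

\emph{The derivative in $\alpha$.} Let $t_0$ be the time at which the upper arc meets $u=0$. If $t\in[0,T]$ and $t'$ lies between $t_0$ and $t$, then $N(t')\le CN(t)$. Indeed, on the upper arc $v$ is bounded and $u$ is monotone, and on the lower arc $N\ge cR^2$. Since $\gamma T=O(r)$, formula \eqref{eq:Delta} gives
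\[
\int_{t_0}^t\Div\hat Z=\Phi(t)-\Phi(t_0)+O(rN(t)).
\]
For $t=T$ this equals $(\kappa/2+o(1))R^2$, by \eqref{eq:parabola}. For every $t$ it is at least $cN(t)-C$. So dominated convergence on the upper arc yields
\[
\int_0^T\exp\Big(-\int_{t_0}^t\Div\hat Z\Big)W\,dt\longrightarrow\frac{p(\bv)}D\int_\R e^{-\kappa u^2/2}du>0,
\]
because the lower arc and the two end pieces contribute $O(Re^{-cR^2})$. Now apply \eqref{eq:Pialpha}.
\end{proof}

\subsection{Continuation of the branch}

The orbits with $R$ bounded are described by Proposition \ref{prop:melnikov} below, which is a regular perturbation result.

\begin{proof}[Proof of Theorem \ref{thm:branch}]
There are $\rho$ and $R_0$ such that every periodic orbit in $U_\rho$ with $R\ge R_0$ has $\Pi_\alpha>0$, $T\le CR$ and $r^2\le Cs$. Otherwise some large sequence would contradict Lemma \ref{lem:shape}, \eqref{eq:depth} or Propositions \ref{prop:II} and \ref{prop:VI}. Put $U=U_\rho$ and $\alpha_0=\rho$.

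The orbits with $R\le R_0$ have $s+|\alpha|=O(\e)$, by Lemma \ref{lem:apriori}. For small $\e$, Proposition \ref{prop:melnikov} shows that they also have $\Pi_\alpha>0$ and bounded period. By Lemma \ref{lem:apriori}, every periodic orbit in $U$ now satisfies
\begin{equation}\label{eq:proper}
r^2+|\alpha|+\max_\Gamma|y|\le C(s+\e).
\end{equation}
Choose $s_0,\e_0$ so small that $s\le s_0$ implies $\Gamma\subset U_{\rho/2}$ and $|\alpha|\le\rho/2$.

Fix $\e$, and let $\mathcal P$ be the set of $(s,\alpha)\in(0,s_0]\times(-\rho,\rho)$ which correspond to periodic orbits in $U$. Since $\Pi_\alpha>0$, the implicit function theorem shows that $\mathcal P$ is locally a $\mathcal C^k$ graph over $s$. The projection $\mathcal P\to(0,s_0]$ is also proper. Indeed, the orbits and the parameters stay in compact subsets of $U$ and $(-\rho,\rho)$, and the periods are bounded, so a limit point with $s>0$ again gives a periodic orbit in $U$.

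The projection is therefore a finite covering. By \eqref{eq:proper} and Proposition \ref{prop:melnikov}, it has exactly one sheet over $(0,\e]$. Hence $\mathcal P$ is the graph of a function $A_\e$, and
\begin{equation}\label{eq:slope}
A_\e'=(1-e^I)/\Pi_\alpha .
\end{equation}
This formula and Proposition \ref{prop:melnikov} give (a) and (b).

By Lemma \ref{lem:apriori} and \eqref{eq:proper}, local cycles with $s\to0$ and $s/\e\to\infty$ form a large sequence. So (c) follows from Proposition \ref{prop:II} and \eqref{eq:depth}.

In case VI we have $|I|\le C\gamma R^3=o(R^2)$, so $|1-e^I|\le\gamma e^{o(R^2)}$. With \eqref{eq:slope}, \eqref{eq:depth} and Proposition \ref{prop:VI}, this gives the bound on $A'_\e$ in (d), for $L$ large and $s_0$ small. That bound makes the convergence in (b) uniform on the whole branch. Finally, let $\sigma_j\to\infty$ and let $\e_j\to0$ fast enough. Then (b) and Proposition \ref{prop:VI} give $\delta_0(h(\sigma_j))\to\delta_{\mathcal C}$.
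\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
By Propositions \ref{prop:II} and \ref{prop:VI}, for $L$ large and $s_0$ small we have $-KI\ge c\gamma$ on $[L\e,s_0]$. So $KA'_\e>0$ there, by \eqref{eq:slope}. Now fix $\sigma=s/\e\ge L$ and let $\e\to0$. Then \eqref{eq:Ilimit} gives $K\delta_0'(h(\sigma))>0$. This proves (a).

In (b), the critical points of $\delta_0$ are isolated and lie in $(0,h(L))$. On $[0,L]$ the function $A_\e(\e\sigma)/\e$ tends in $\mathcal C^2$ to $\delta_0(h(\sigma))$. The limit has $n$ nondegenerate critical points in $(0,L)$, and one more at $\sigma=0$, where its second derivative is $\delta_0'(0)w'(v^*)$. By Proposition \ref{prop:melnikov}, $A_\e'(0)=0$ and the two functions differ by $O(\e)$. So $A_\e$ has exactly $n$ positive critical points, with the stated critical values. As $\Pi_\alpha\ne0$, the condition $A_\e''\neq0$ at such a point is equivalent to $\Pi_{ss}\ne0$. In the same way, by \eqref{eq:M}, the first Lyapunov coefficient has the sign of $-A''_\e(0)$.
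\end{proof}

\subsection{Consequences and examples}

\begin{corol}\label{cor:N}
Let $\tau\ne0$, $\sg\ne0$ and $N\ge1$. There are a $\mathcal C^\infty$ transition function of Sotomayor--Teixeira type and $\delta\in\R$ such that, for all small $\e$, the field $Z^\alpha_\e$ has at most $N$ local cycles for every $\alpha$, and exactly $N$, all hyperbolic, for $\alpha=\delta\e$.
\end{corol}

\begin{proof}
Apply Theorem \ref{thm:realize} with $n=N-1$ and $e_i=-\sg(-1)^{n-i}(i+1)$. The ranges of the $N$ monotone pieces of $\delta_0$ are nested intervals. Take $\delta$ in the interior of the smallest one, and use Theorems \ref{thm:branch} and \ref{thm:diagram}.
\end{proof}

\begin{exmp}[Piecewise linear systems]
Up to the normalization of $\alpha$, the following two systems are examples from \cite{BLS}:
\[
\begin{array}{lll}
X^\alpha=(1-2x,\ -x+\alpha),&Y=(-1,-x)&\text{(case II)},\\[2pt]
X^\alpha=(1+2x,\ x+\frac72y+\frac13\alpha),&Y=(-1,-3x)&\text{(case VI)}.
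\end{array}
\]
The first has $(\tau,\theta_1,\theta_2)=(2,0,0)$, $w_\pm=\pm1$ and $K=2$. The second has $(\tau,\theta_1,\theta_2)=(-\frac{11}2,-\frac{21}2,0)$, $w_-=-\frac13$ and $K=6$. Corollary \ref{cor:N} applies to both. Hence the number of limit cycles of the Sotomayor--Teixeira regularizations of a fixed piecewise linear unfolding can be unbounded.

The same is true for the strictly monotone functions, smooth at infinity, used in \cite{HK23,HK24,HKPS}. Replace $\varphi$ by $(1-\eta)\varphi+\frac{2\eta}\pi\arctan$ with $\eta>0$ small. The $N$ simple solutions of $\delta_0=\delta$ persist, and Theorem \ref{thm:branch} gives $N$ hyperbolic cycles. These cycles shrink to the origin as $\e\to0$, so there is no conflict with the bounds of \cite{HK24,HKPS}.
\end{exmp}

\section{Melnikov method}\label{sec:melnikov}

\subsection{The periodic orbits of width $O(\sqrt\e)$}

The next proposition is the Melnikov argument of \cite{KH,BLS}, written with area integrals and made uniform up to the critical point.

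\begin{prop}\label{prop:melnikov}
Fix $L>0$ and $C_0>\max_{[0,h(L)]}|\delta_0|$. For small $\e$, the periodic orbits with $s\le L\e$ and $|\alpha|\le C_0\e$ are exactly those given by $\alpha=\e\hat\delta(s/\e,\gamma)$. The function $\hat\delta(\sigma,\gamma)$ is $\mathcal C^{k-1}$, is $\mathcal C^\infty$ near $\sigma=0$, and is even in $\gamma$. It satisfies
\[
\hat\delta(\sigma,0)=\delta_0(h(\sigma)),\qquad\hat\delta_\sigma(0,\gamma)=0,
\]
and $\e\hat\delta(0,\gamma)$ is the Hopf value. These orbits have $\Pi_\alpha>0$ and bounded period. If $k\ge2$, then for fixed $\sigma>0$
\begin{equation}\label{eq:Ilimit}
\lim_{\gamma\to0}I/\gamma=-c(\sigma)\,\delta_0'(h(\sigma)),\qquad c(\sigma)>0.
\end{equation}
\end{prop}

\begin{proof}
System \eqref{eq:scaled} is $\mathcal C^k$ in $(u,v,\delta,\gamma)$ for small $\gamma$ of either sign. For $\gamma=0$ it equals $q\,(H_v,-H_u)$, and all its orbits in $\{q>0\}$ other than the center are closed. Let $\pi(\sigma,\delta,\gamma)$ be the return map in the coordinate $\sigma=s/\e$. It is the identity for $\gamma=0$. Near $\sigma=0$ it is $\mathcal C^\infty$, as one sees in polar coordinates. Hence
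\begin{equation}\label{eq:M}
\pi-\sigma=\gamma\sigma\mathcal M(\sigma,\delta,\gamma),
\end{equation}
with $\mathcal M$ of class $\mathcal C^{k-1}$, and $\mathcal C^\infty$ near $\sigma=0$. Since $\pi_\delta=\Pi_\alpha$, formula \eqref{eq:Pialpha} shows that $\mathcal M_\delta$ is continuous even when $k=1$.

Apply the Pontryagin--Melnikov formula to $\hat Z/q$, and use \eqref{eq:dulac}. In one turn, $H$ increases by
\[
\frac\gamma D\iint_{H\le h}\big[(\delta-\theta_1v-\theta_2u^2)w'-\tau+c_3w\big]\,du\,dv+o(\gamma).
\]
Here $\iint w=\iint H_v=0$. Therefore
\[
\mathcal M(\sigma,\delta,0)=\frac{\iint_{H\le h(\sigma)}w'\,du\,dv}{D\,\sigma\,|w(v^*-\sigma)|}\ \big(\delta-\delta_0(h(\sigma))\big).
\]
The first factor is positive on $[0,L]$, including at $\sigma=0$. The implicit function theorem gives $\hat\delta$ and $\Pi_\alpha>0$. Differentiating \eqref{eq:M} in $\sigma$ gives \eqref{eq:Ilimit}.

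The change $(u,t,\gamma)\mapsto(-u,-t,-\gamma)$ preserves \eqref{eq:scaled}, so $\hat\delta$ is even in $\gamma$. Finally, for $\gamma\neq0$ the equation $\mathcal M(0,\delta,\gamma)=0$ says that the trace at $P$ vanishes. The return map of such a point has no quadratic term, so $\hat\delta_\sigma(0,\gamma)=0$.
\end{proof}

\subsection{The derivative of $\delta_0$}

For $z>0$, let $v_-(z)<v_+(z)$ be the solutions of $V(v)=z$, and put
\[
a=-w(v_-),\qquad b=w(v_+),\qquad \ell=v_+-v_- .
\]
Then $\ell_z=1/a+1/b$. Let $\mathcal J[f](h)=\int_0^h\sqrt{h-z}\,f(z)\,dz$. An integration by parts shows that $\iint u^2w'=\iint w^2$ over $\{H\le h\}$. Integrating first in $u$ in \eqref{eq:delta0}, we find
\begin{equation}\label{eq:abel}
\delta_0=\frac{\mathcal J[\nn]}{\mathcal J[\mm]},\qquad \mm=a_z+b_z,\qquad
\nn=(\tau+\theta_2ab)\,\ell_z+\theta_1(b_zv_++a_zv_-).
\end{equation}
Let $f,g$ be continuous on $(0,\infty)$ and integrable at $0$. Symmetrizing a double integral, as in the proof of Chebyshev's inequality, gives
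\begin{equation}\label{eq:cheb}
\mathcal J[f]'\mathcal J[g]-\mathcal J[f]\mathcal J[g]'
=\frac12\iint_{0<z<z'<h}\frac{\big(f(z')g(z)-f(z)g(z')\big)(z'-z)}{\sqrt{(h-z)(h-z')}}\,dz\,dz' .
\end{equation}

The numbers $\tau,\theta_1,\theta_2$ can be varied independently, without changing $p$ and $q$, through $X^1_x(\0)$, $X^2_y(\0)$ and $X^2_{xx}(\0)$.

\begin{prop}\label{prop:generic}
Fix a transition function of class $\mathcal C^3$, and fix $p,q$. The triples $(\tau,\theta_1,\theta_2)$ for which $(Z,\varphi)$ is nondegenerate form an open set of full measure in $\R^3$.
\end{prop}

\begin{proof}
Both $K$ and $\delta_0$ are linear in the triple. The linear forms $K$ and $\delta_0'(0)$ are not zero; the coefficient of $\theta_2$ in the second is $1/2$.

The product $ab$ is nondecreasing in $z$, and strictly increasing near $0$. So \eqref{eq:cheb} shows that $\mathcal J[ab\,\ell_z]/\mathcal J[\ell_z]$ has positive derivative. This is the quotient of the coefficients of $\theta_2$ and $\tau$ in $\delta_0$. Hence their derivatives never vanish together for $h>0$. The equation $\delta_0'(h)=0$ therefore defines a $\mathcal C^1$ hypersurface in the space of $(h,\tau,\theta_1,\theta_2)$. By Sard's theorem for its projection to $\R^3$, the zeros of $\delta_0'$ are simple for almost every triple.

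To prove openness, enclose a nondegenerate triple in a small tetrahedron and apply Theorem \ref{thm:diagram}(a) at its vertices. By linearity, $\delta_0'$ has no zeros outside one compact interval for all triples in the tetrahedron. On that interval the condition is open.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}

By linearity we may divide $(\tau,\theta_1,\theta_2)$ by $\tau$, multiplying the $e_i$ and $\sg$ by $\sgn\tau$. So assume $\tau=1$.

We construct $w$, which determines $\lambda$ through a M\"obius transformation. A change $v\mapsto\beta v+\beta'$ with $\beta>0$ preserves $K$ and replaces $\delta_0(h)$ by $\beta\delta_0(h/\beta)+\theta_1\beta'$. So we may take $v^*=0$, and it is enough that the interval where $0<\lambda<1$ be bounded.

We use $\xi=a+b$ as the independent variable, and dots denote derivatives in $\xi$. A \emph{profile} consists of smooth functions $a,b,\ell$ of $\xi$ which vanish at $0$ and satisfy $a+b=\xi$, $\dot a\ge0$, $\dot b>0$ and $\dot\ell>0$. Near $0$ we require that $a=b$ and that $\ell$ be an odd polynomial. A profile defines a smooth function $w$ by
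\[
v_+=\int_0^\xi\frac a\xi\,d\ell,\qquad v_-=-\int_0^\xi\frac b\xi\,d\ell,\qquad w(v_+)=b,\qquad w(v_-)=-a .
\]
Then $V(v_\pm)=z=\int_0^\xi(ab/\xi)\,d\ell$, so the notation agrees with \eqref{eq:abel}, and $\mm\,dz=d\xi$. Put
\[
\Lambda=1+\theta_2ab,\qquad j=\xi\dot b-b .
\]
The quotient $G=\nn/\mm$ satisfies
\begin{equation}\label{eq:G}
G=\Lambda\dot\ell+\theta_1(\dot b\,\ell+v_-),\qquad
\dot G=\frac{d}{d\xi}(\Lambda\dot\ell)+\frac{\theta_1}\xi\,\frac d{d\xi}(j\ell).
\end{equation}

Let $a_*=|w_-|$. We fix a ray from the origin in the open quadrant $a,b>0$ as follows. In case II it passes through $(a_*,w_+)$. In case VI with $\theta_2<0$ it contains a point where $a<a_*$ and $\Lambda<0$. In case VI with $\theta_2\ge0$ it is the diagonal.

\medskip\noindent\emph{Step 1: the critical points, when $\theta_1=\theta_2=0$.}
In this step we compute $G$ and $\delta_0$ with $\theta_1=\theta_2=0$, so that $G=\dot\ell$. The sign $\sg$ and the ray remain as fixed above.

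Choose a polynomial $Q$ with $Q'(h)=\sg(E(h)^2+\eta_0)\prod_{i=1}^n(h-i)$, $\eta_0>0$, such that $Q(0),\dots,Q(n)$ are ordered like $e_0,\dots,e_n$. To find it, take a continuous $E$ which gives the increments $e_i-e_{i-1}$ with $\eta_0=0$, approximate it by a polynomial, and take $\eta_0$ small.

The mean of $v^{2i}$ over the disc $u^2+v^2\le2h$ is a positive multiple of $h^i$. So there is an even polynomial $g$ such that the mean of $g(2v)$ is $Q(h)$, and $\sg g(\xi)\to+\infty$. On a long compact interval, take
\[
a=b=\xi/2,\qquad\dot\ell=1+\eta\,g(\xi),\qquad\eta>0 .
\]
Then $(\delta_0-1)/\eta$ is the mean of $g(2w)$ over $\{H\le h\}$ with respect to $w'du\,dv$. As $\eta\to0$ we have $w(v)\to v$ and $z\to\xi^2/8$ smoothly, so this mean tends to $Q$ in $\mathcal C^2$.

Choose first $\xi_1$ large, then $\xi_2$ much larger, and then $\eta$ small. We obtain the following properties.
\begin{enumerate}[(i)]
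\item On $[0,z(\xi_2)]$, $\delta_0$ has exactly $n$ critical points, all interior and nondegenerate. Its values at $0$, at these points and at $z(\xi_2)$ are ordered like $e_0,\dots,e_n,\sg\infty$.
\item $\sg G(\xi)<\sg G(\xi_1)$ for $\xi<\xi_1$, and $\sg\dot G>0$ for $\xi\ge\xi_1$.
\item With $\Psi(\xi,\xi')=|G(\xi')-G(\xi)|\,(z(\xi')-z(\xi))$, we have
\[
\int_{\xi_1}^{\xi_2}\Psi\,d\xi'>\int_\xi^{\xi_1}\Psi\,d\xi'\qquad\text{for }0\le\xi\le\xi_1 .
\]
\end{enumerate}
Continue the profile beyond $\xi_2$ to an interval $[0,\xi_3]$, with $\dot a,\dot b,\dot\ell$ and $\sg\ddot\ell$ positive, so that $(a,b)$ moves along the fixed ray near $\xi_3$. Since $G=\dot\ell$, property (ii) still holds.

\medskip\noindent\emph{Step 2: scaling.}
Multiply $\xi,a,b,\ell$ by a small $\varrho>0$, so that $z$ is multiplied by $\varrho^2$. By \eqref{eq:abel} and \eqref{eq:G}, the effect on $G$ and $\delta_0$, apart from rescaling their arguments, is to replace $(\theta_1,\theta_2)$ by $(\varrho\theta_1,\varrho^2\theta_2)$. Properties (i)--(iii) are open. So for small $\varrho$ the scaled profile has them for the true values of $\theta_1,\theta_2$. We keep the names $\xi_i$ for the scaled points.

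\medskip\noindent\emph{Step 3: extension without new critical points.}
The following lemma is proved in Section \ref{app:extension}.

\begin{lemma}\label{lem:extension}
For small $\varrho$, the profile extends, with $\sg\dot G>0$ for $\xi\ge\xi_1$, to the profile of a $\mathcal C^\infty$ transition function with bounded transition interval and $\sgn K=\sg$. In case VI the profile covers all $z>0$. In case II it covers an interval $0<z<z_*$, and for $z\ge z_*$ we have $\mm=0$ and $\sg\nn>0$.
\end{lemma}

Let $h>z(\xi_2)$, and apply \eqref{eq:cheb} with $f=\sg\nn$ and $g=\mm$. By (ii) and the lemma, the integrand is nonnegative whenever $z'\ge z(\xi_1)$. For fixed $z<z(\xi_1)$, the integral in $z'$ is positive by (iii), because $(h-z')^{-1/2}$ increases with $z'$. Hence $\sg\delta_0'(h)>0$. Together with (i), this proves the theorem.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:shape}}\label{app:shape}

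(a) Suppose that $u=R$ at the right end of $\Gamma$. If instead $u=-R$ at the left end, reverse time and reflect $u$. On the lower arc $w$ is bounded, so \eqref{eq:rough} gives $dH/dt=O(rR)$. Follow this arc from the right end. During any time $O(R)$ we have $H=\frac12R^2+o(R^2)$. Whenever $v\in J$ in that time, we therefore have $|u|/R\to1$ and $v'=-qu(1+o(1))$.

So the arc leaves $J$ downwards in a time $O(1/R)$. Below $J$ we have $u'\le-c$, so it stays there for a time $O(R)$. It can return only with $u/R\to-1$, and then it reaches the nullcline in a time $O(1/R)$. In case II the same argument applies to the upper arc.

\smallskip
(b) Follow the upper arc from its left end. While $v\le\bv-\eta$ we have $v'\ge c_\eta R$, so the arc reaches the strip $|v-\bv|\le\eta$ in a time $O(1/R)$. The same holds backwards from the right end.

On the boundary of the strip, $F^2=-q(v)x+O(x^2+|\alpha|+\e)$. Let $x_0=C_\eta(|\alpha|+\e)$ with $C_\eta$ large, and note that $x_0=O(r^2)$. The flow enters the strip through both sides for $-r\le x\le-x_0$, and leaves it through both sides for $x_0\le x\le r$. Hence, apart from its two end pieces, the arc lies in the strip wherever $|x|\ge x_0$.

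We next show that $\alpha=o(\gamma)$. Near $(0,\bv)$ we can write
\[
F^2(x,0,v;0)=x\,\beta_1(x,v)\,(v-m(x)),\qquad\beta_1>0,\quad m(0)=\bv .
\]
In the strip, $\zeta=v-m(x)$ satisfies
\[
\gamma\zeta'=x\beta_1\zeta+\alpha\beta_2+O(\e).
\]
Here $\beta_2\ge c$ for small $\eta$, because $q_0(\bv)=p(\bv)/D>0$.

If $|\alpha|$ is at most a large fixed multiple of $\e$, there is nothing to prove. Otherwise the curve $\zeta=0$ can be crossed in one direction only, so $\zeta<0$ on $\Gamma$. Consider the part of the upper arc where $r/4\le|x|\le r/2$ and $\alpha x<0$. There $x\beta_1\zeta$ has the sign of $\alpha$, so $\gamma|\zeta'|\ge c|\alpha|$. This part takes a time at least $cR$, and $\zeta$ is bounded on it. Hence $|\alpha|\le C\gamma/R=o(\gamma)$.

Finally, for $|x|\le x_0$ and $|v-\bv|\le2\eta$ we have $|dv/dx|\le Cx_0/\e$. So $v$ varies by $O(x_0^2/\e)=o(1)$ over $|x|\le x_0$. This proves (b). Since $u$ is monotone on each arc and $|u'|\ge c$ outside $J$, we also have $T=O(R)$.\qed

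\subsection{Proof of Lemma \ref{lem:extension}}\label{app:extension}

We extend $\ell$ by choosing $\psi=\ddot\ell/\dot\ell$, which keeps $\dot\ell$ positive. By \eqref{eq:G}, the required inequality is
\begin{equation}\label{eq:ineq}
\sg\,\frac{\dot G}{\dot\ell}=\sg\Big(\Lambda\psi+\dot\Lambda+\frac{\theta_1}{\xi}\Big(j+\frac{dj}{d\xi}\,\frac\ell{\dot\ell}\Big)\Big)>0 .
\end{equation}
On the ray $j=0$, and on the line $a=a_*$ we have $j=a_*$. On these parts, \eqref{eq:ineq} is an open convex condition on the value $\psi(\xi)$.

This condition can be met at every point. That is clear where $\Lambda\ne0$. Along the paths used below, $\Lambda$ vanishes only on the ray and only when $\theta_2<0$ and $\sg=-1$, and there $\sg\dot\Lambda>0$. So on these parts a partition of unity gives a smooth solution $\psi$ which agrees with any given solutions near the ends.

\medskip\noindent\emph{Case II.}
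We follow the ray up to $\xi_*=a_*+w_+$, where $\Lambda=a_*w_+K$ has the sign $\sg$. Near $\xi_*$ we choose $\psi$ so that
\[
\ell=\ell_*+C/\log(\xi_*-\xi).
\]
Then $\psi\to+\infty$, so \eqref{eq:ineq} holds there. Moreover, $\xi_*-\xi$ is a flat function of $\ell_*-\ell$. On the ray, $v_\pm$ are affine in $\ell$ and $a,b$ are linear in $\xi$. So $w$ extends by the constants $w_\pm$ to a $\mathcal C^\infty$ function on $\R$. For $z\ge z_*=z(\xi_*)$ we have $\mm=0$ and $\nn=\Lambda(\xi_*)\ell_z$, as claimed.

\medskip\noindent\emph{Case VI.}
We follow the ray until $a=a_*$, and then the line $a=a_*$. We round the corner on a short interval $[\xi_4,\xi_5]$, keeping $a(\xi)$ smooth and concave, with $\dot a>0$ for $\xi<\xi_5$.

For large $\xi$ we prescribe $\psi=-1/\xi+M/\xi^2$, that is, $\dot\ell=Ce^{-M/\xi}/\xi$. Then $z\to\infty$, and $v_+$ is a smooth function of $1/\xi$ with nonzero derivative at $0$. With $\omega=1/b$ we have $1/\xi=\omega/(1+a_*\omega)$, and so
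\[
\bv-v_+=Ca_*\big(\omega-(a_*+\tfrac12M)\,\omega^2+O(\omega^3)\big).
\]
Hence $\lambda$ extends smoothly across $\bv$ with positive derivative, and we continue it as an increasing smooth function which becomes equal to $1$. The expansion also gives $\omega''(\bv)/\kappa^2=2a_*+M$. From \eqref{eq:ineq} and \eqref{eq:K},
\[
\lim_{\xi\to\infty}\xi\,\dot G/\dot\ell=\theta_1a_*-1+\theta_2a_*(a_*+M)=a_*K .
\]
If $\theta_2\ne0$, choose $M$ so that this limit has the sign $\sg$. If $\theta_2=0$, it has that sign for every $M$. It remains to obtain \eqref{eq:ineq} on $[\xi_4,\xi_5]$.

Suppose first that $\sg\Lambda>0$ on this interval. Take a smooth $\psi$ which has the prescribed ends and satisfies \eqref{eq:ineq} outside $(\xi_4,\xi_5)$. Add to it a large multiple of a nonnegative bump function, equal to $1$ on $[\xi_4,\xi_5]$ and supported where $\sg\Lambda>0$ and $\xi>\xi_3$. This does not increase the positive quantity
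\[
\frac\ell{\dot\ell}(\xi)=\int_0^\xi\exp\Big(-\int_{\xi'}^\xi\psi\Big)d\xi' .
\]
So \eqref{eq:ineq} holds everywhere once the multiple is large enough.

The only other possibility is $\theta_2=0$ and $\sg=-1$, that is, $\theta_1a_*<1$. The ray is then the diagonal, and we take $a=b$ throughout Step 1. On the diagonal $G=\dot\ell$ and $v_-=-\ell/2$. Continue along the diagonal slightly past $\xi=2a_*$, with $\ddot\ell<0$ and $\dot\ell$ almost constant. The values of $\dot\ell$ on the scaled initial profile do not depend on $\varrho$. So, for small $\varrho$, the quotient $\ell/(\xi\dot\ell)$ at $\xi=2a_*$ is as close to $1$ as we wish. In particular $G>\theta_1\ell/2$ at that point.

Keep this function $G$, which has $\dot G<0$. For the rounded path, redefine $\ell$ from $\xi_4$ until slightly past $\xi_5$ by the linear system
\[
\dot\ell=G-\theta_1(\dot b\,\ell+v_-),\qquad\dot v_-=-b\,\dot\ell/\xi .
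\]
Its coefficients are bounded independently of $\xi_5-\xi_4$. Hence on $[\xi_4,\xi_5]$
\[
\dot\ell=G-\theta_1\big(\dot b-\tfrac12\big)\ell+O(\xi_5-\xi_4).
\]
Since $\frac12\le\dot b\le1$, this is positive if the interval is short enough. Beyond $\xi_5$ we choose $\psi$ by a partition of unity, as before.\qed

\end{document}
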